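\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\Co{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\cN}{\mathcal N}
\newcommand{\bU}{\mathbf U}
\newcommand{\bF}{\mathbf F}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Complete symmetry breaking]{Complete symmetry breaking for \\ ground states of polyharmonic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\geq 2$ and $2<p<\frac{2d}{d-1}$, we find a positive polynomial $P$ such that no ground state of
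\[P(-\Delta)u=|u|^{p-2}u\quad\text{in }\R^d\]
is preserved, even up to sign, by any isometry other than the identity. More generally, each exponent in an explicit chain descending from the Stein--Tomas exponent allows the loss of symmetry in one more direction. For the admissible symbols of Mandel and Oliveira e Silva, this shows that ground states need not be $O(d-1)\times O(1)$-symmetric, nor even axially symmetric. The proof uses thin concentric shells in Fourier space to create a hidden Lorentz invariance, and then perturbs the symbol in favour of a large boost.
\end{abstract}

\maketitle

\section{Introduction}

Given a positive radial symbol $g_\eps$ of order $2s$, the \emph{ground states} of
\begin{equation}\label{eq_NLS}
g_\eps(|D|)u=|u|^{p-2}u\quad\text{in }\R^d
\end{equation}
are the solutions which realize
\[
\textup R^\circ_\eps(p):=\inf_{0\neq u\in H^s(\R^d)}\frac{\textup q_\eps(u)}{\|u\|_p^2},
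\qquad
\textup q_\eps(u):=\int_{\R^d}g_\eps(|\xi|)|\widehat u(\xi)|^2\d\xi .
\]
The equation is invariant under all isometries of $\R^d$. We ask how much of this invariance a ground state must inherit, as measured by the group
\[
\Sym(u):=\{T \text{ isometry of }\R^d:\ u\circ T=u\text{ or }u\circ T=-u\}.
\]

For second order equations, ground states are radial. The reflection arguments of Lopes \cite{Lo96} and Mari\c s \cite{Ma09} prove this without any use of positivity. For higher order, Lenzmann and Sok \cite{LS21} obtained radiality when the symbol is increasing and $p$ is an even integer. The picture changes when the symbol has a sphere of minima. For the biharmonic symbol $(|\xi|^2-1)^2+\eps$, Lenzmann and Weth \cite{LW24} showed that ground states are nonradial if $\eps$ is small and $p$ lies below the Stein--Tomas exponent $2_\star=2\frac{d+1}{d-1}$. They also showed that ground states remain even, up to translation, if $p$ is an even integer. Mandel and Oliveira e Silva \cite{MOS24} went on to exclude the groups $G_k=O(d-k)\times O(k)$ with $2\leq k\leq d-2$, for the following class of symbols.

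\begin{definition}[\cite{MOS24}]
Let $s>\frac d{d+1}$ and $\gamma>1$. A family of positive measurable symbols $g_\eps$ is \emph{$(s,\gamma)$-admissible} if, uniformly in $\eps\in(0,1)$ and $r\geq0$,
\[
g_\eps(r)\cong \eps+|r-1|^\gamma\ \text{ for }|r-1|\leq\tfrac12,\qquad
g_\eps(r)\cong 1+r^{2s}\ \text{ for }|r-1|\geq\tfrac12 .
\]
\end{definition}

Both symmetry breaking theorems compare powers of $\eps$. That method stops at $G_1$, because the optimal power is already achieved by a $G_1$-symmetric Knapp example. Accordingly, \cite[Appendix C]{MOS24} raises three questions. Is $\textup R^\circ_\eps(p)$ strictly smaller than the infimum $\textup R^1_\eps(p)$ over $G_1$-symmetric functions? Are some or all ground states $G_1$-symmetric? Are they at least axially symmetric, that is, invariant under $O(d-1)\times\{1\}$ in suitable coordinates? The planar ground states computed by Klein and Roudenko \cite{KR26} for the biharmonic symbol are $G_1$-symmetric, and that paper records the problem as open.

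We prove that no symmetry at all is inherited in general.

\begin{theorem}\label{thm_trivial}
Assume $d\geq2$ and $2<p<\frac{2d}{d-1}$. There is a polynomial $P:\R\to(0,\infty)$ such that the equation $P(-\Delta)u=|u|^{p-2}u$ in $\R^d$ has ground states, and every ground state $u$ satisfies $\Sym(u)=\{\textup{id}\}$.
\end{theorem}

This is the last member of a family of results indexed by the exponents
\[
p_k:=2\,\frac{d+k}{d+k-2},\qquad 2_\star=p_1>p_2>\dots>p_d=\frac{2d}{d-1}.
\]
For $k\leq d/2$, these are the $G_k$-symmetric Stein--Tomas exponents used in \cite{MOS24}. They appear here for a different reason: $p_k$ is the Strichartz exponent for a Schr\"odinger equation of signature $(d-1,k-1)$. Note that $p_k\leq4$ unless $(d,k)=(2,1)$.

\begin{theorem}\label{thm_main}
Assume $d\geq2$, $k\in\{1,\dots,d\}$ and $2<p<\min\{p_k,4\}$. For all $s>\frac d{d+1}$ and $\gamma>1$, there exist a smooth $(s,\gamma)$-admissible symbol and $c,\eps_0>0$ with the following property. If $0<\eps<\eps_0$ and a nonzero real-valued $u\in H^s(\R^d)$ satisfies
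\[
\textup q_\eps(u)\leq(1+c)\,\textup R^\circ_\eps(p)\,\|u\|_p^2,
\]
then $\Sym(u)$ fixes every point of some $k$-dimensional affine subspace.

If $s=\gamma=2$, the symbol can be chosen equal to $(|\xi|^2-1)^2+\eps$ outside a shell $||\xi|-1|\leq C\sqrt\eps$. For a suitable even integer $s=\gamma$, it can be chosen as a polynomial in $|\xi|^2$.
\end{theorem}

Ground states exist by \cite{BLSS20}; see \cite[Proposition A.1]{MOS24}. They are real up to a constant phase. Indeed, $\textup q_\eps(u)=\textup q_\eps(\re u)+\textup q_\eps(\operatorname{Im}u)$, while
\begin{equation}\label{eq_reim}
\|u\|_p^2\leq\|\re u\|_p^2+\|\operatorname{Im}u\|_p^2 .
\end{equation}
For a minimizer, equality holds in \eqref{eq_reim} for both $u$ and $e^{i\pi/4}u$, which forces $u^2$ to be a constant multiple of $|u|^2$. Theorem \ref{thm_trivial} is therefore contained in the case $k=d$. The cases $k=1,2$, together with \eqref{eq_reim}, address the questions above. Let $\textup R^{\textup{ax}}_\eps(p)$ denote the infimum over axially symmetric functions.

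\begin{corollary}
Let $d\geq2$, $s>\frac d{d+1}$ and $\gamma>1$. In each of the following cases, there are an $(s,\gamma)$-admissible symbol and $c>0$ such that the conclusion holds for all small $\eps>0$.
\begin{enumerate}
\item[(i)] If $2<p<\min\{2_\star,4\}$, then $\textup R^1_\eps(p)\geq(1+c)\textup R^\circ_\eps(p)$, and no ground state is even or odd about any point.
\item[(ii)] If $2<p<2+\frac4d$, then $\textup R^{\textup{ax}}_\eps(p)\geq(1+c)\textup R^\circ_\eps(p)$, and no ground state is axially symmetric about any line.
\end{enumerate}
\end{corollary}

Our symbols come from compactness and duality arguments and are not explicit. We do not decide the three questions for the unmodified biharmonic symbol, and we do not claim that the exponents $p_k$ are optimal. Theorem \ref{thm_main} does show that a proof of axial symmetry in the biharmonic case would have to use the shape of the symbol at distance $O(\sqrt\eps)$ from the unit sphere.

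\medskip

Here is the idea of the proof. As $\eps\to0^+$, almost minimizers concentrate in Fourier space on two antipodal Knapp caps, where the sphere resembles a paraboloid. Suppose that $1/g_\eps$ is essentially supported on many thin concentric shells. If their radii are suitably spaced, then the label of a shell behaves like an additional frequency variable $\eta\in\R^{k-1}$, whose dispersion we may prescribe. We choose it opposite to the dispersion of the transversal frequency $\xi\in\R^{d-1}$. The limit problem is then invariant under $O(d-1,k-1)$. A large boost correlates $\xi$ with $\eta$. On different shells, the Fourier transform is then centred at different directions, and any symmetry has to respect all of them.

At this stage boosted and unboosted states have the same energy. The main difficulty is to break this tie in favour of the former by a \emph{radial} perturbation, without knowing the optimizers. We achieve this through the Hahn--Banach theorem and a rigidity statement in the spirit of the equimeasurability theorem of Plotkin and Rudin \cite{Ru76}. Three further hidden variables remove the symmetries which exchange the two caps.

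\subsection{Structure of the paper}
The Lorentz invariant model is analyzed in \S\ref{sec_model} and perturbed in \S\ref{sec_boost}. In \S\ref{sec_sphere} we transplant the outcome to the sphere and deduce Theorem \ref{thm_main}. Appendix \ref{app_inverse} supplies the inverse Strichartz estimate needed in \S\ref{sec_model}, and Appendix \ref{app_torus} treats a finite-dimensional problem needed in \S\ref{sec_sphere}.

\subsection{Notation}
We write $\lesssim$, $\gtrsim$ for inequalities up to a constant, and $\cong$ when both hold. The Fourier transform is unitary, functions of frequency are identified with the associated multipliers, and $\T=\R/2\pi\Z$ carries its probability measure. We put $\langle r\rangle=(1+|r|^2)^{1/2}$ and $\cN(w)=|w|^{p-2}w$. For a multiplier $K\geq0$,
\[
\Lambda(K):=\sup_{\|F\|_{p'}=1}\langle KF,F\rangle=\sup_{\|f\|_2=1}\|K^{1/2}f\|_p^2 .
\]
Subsequences are not relabelled. From now on $d,k,p$ are as in Theorem \ref{thm_main}, and
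\[
n:=d-1,\qquad m:=k-1\leq n,\qquad N:=n+m,\qquad\text{so that}\quad p<p_k=2+\tfrac4N .
\]

\section{The hyperbolic model}\label{sec_model}

In this section, we assume $m\geq1$ and construct a functional which prefers boosted optimizers. We use variables $(t,z)\in\R\times\R^N$, where $z=(x,y)\in\R^n\times\R^m$, and dual variables $(\tau,\zeta)$, where $\zeta=(\xi,\eta)$. Set
\[
Q(\zeta):=|\xi|^2-|\eta|^2,\qquad\sigma:=\tau+Q(\zeta),\qquad K_\circ:=(1+\sigma^2)^{-1},\qquad\Lambda_\circ:=\Lambda(K_\circ),
\]
and write $Q(\cdot,\cdot)$ for the bilinear form of $Q$. Let $X$ be the Hilbert space with norm $\|U\|_X=\|K_\circ^{-1/2}U\|_2$. Every $U\in X$ has the form $\int e^{it\sigma}e^{-itQ(D)}f_\sigma\d\sigma$ with $\int\|f_\sigma\|_2\d\sigma\lesssim\|U\|_X$. The Strichartz estimate \cite{St77} and the local smoothing estimate, both valid in any signature, thus give
\begin{align}
&\|U\|_{L^\infty_tL^2_z}+\|U\|_r\lesssim\|U\|_X&&\text{if }2\leq r\leq p_k,\label{eq_Str}\\
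&\|U\|_{L^2(\R\times\{|z|\leq\rho\})}\lesssim(\rho/\lambda)^{1/2}\|U\|_X&&\text{if }\widehat U=0\text{ for }|\zeta|<\lambda.\label{eq_smooth}
\end{align}
In particular, $X$ embeds compactly into $L^2_{\textup{loc}}$.

Let $\mathcal G$ be the group generated by translations in $(t,z)$ and by the changes of frequency $(\sigma,\zeta)\mapsto(\sigma,L\zeta+c)$ with $L\in O(Q)$ and $c\in\R^N$. The latter are affine and volume preserving in $(\tau,\zeta)$. Hence $\mathcal G$ acts isometrically on $X$ and on each $L^r$. The next lemma is proved in Appendix \ref{app_inverse}.

\begin{lemma}\label{lem_inverse}
Let $B$ be the unit ball of $\R^{1+N}$. For each $c>0$ there is $c'>0$ such that, if $\|U\|_X\leq1$ and $\|U\|_p\geq c$, then $\|gU\|_{L^2(B)}\geq c'$ for some $g\in\mathcal G$.
\end{lemma}

\subsection{Optimizers}
Call $U$ an \emph{optimizer} if $\|U\|_X=1$ and $\|U\|_p^2=\Lambda_\circ$. Then $U^*:=\cN(U)/\|U\|_p^{p-1}$ is a unit vector in $L^{p'}$, and the Euler--Lagrange equation reads
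\begin{equation}\label{eq_EL}
K_\circ U^*=\Lambda_\circ^{1/2}U .
\end{equation}

\begin{lemma}\label{lem_opt}
\textup{(i)} There is a nonempty compact set $\mathcal M\subset X$ of optimizers with the following property. If $\|F_\nu\|_{p'}=1$ and $\langle K_\circ F_\nu,F_\nu\rangle\to\Lambda_\circ$, then along a subsequence $g_\nu F_\nu\to U^*$ in $L^{p'}$, for some $g_\nu\in\mathcal G$ and $U\in\mathcal M$.

\textup{(ii)} Every optimizer satisfies $\nabla_zU\in X$ and $\cN(U)\in L^2$.
\end{lemma}

\begin{proof}
(i) Take $c'$ from Lemma \ref{lem_inverse} with $c^2=\Lambda_\circ/2$, and let $\mathcal M$ consist of the optimizers with $\|U\|_{L^2(B)}\geq c'$. Suppose that $\|U_\nu\|_X=1$, $\|U_\nu\|_p^2\to\Lambda_\circ$ and $\|U_\nu\|_{L^2(B)}\geq c'$. A subsequence converges weakly and almost everywhere to some $U\neq0$. The Brezis--Lieb lemma \cite{BL83} gives $1\leq\|U\|_X^p+(1-\|U\|_X^2)^{p/2}$, so the convergence is strong and $U\in\mathcal M$. Thus $\mathcal M$ is nonempty and compact. Given $F_\nu$, apply this to the normalization of $g_\nu K_\circ F_\nu$, with $g_\nu$ from Lemma \ref{lem_inverse}. Then $\langle U,g_\nu F_\nu\rangle\to\|U\|_p$, and $g_\nu F_\nu\to U^*$ by uniform convexity.

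(ii) Let $U'(t,z)=U(t,z+v)$ with $|v|\leq1$, and $W=U'-U$. Split $|U|^{p-2}$ into a bounded, compactly supported part and a part which is small in $L^{p/(p-2)}$. From \eqref{eq_EL}, \eqref{eq_Str} and \eqref{eq_smooth}, we obtain
\[
\|W\|_X^2\leq C\int(|U|^{p-2}+|U'|^{p-2})|W|^2\leq\tfrac12\|W\|_X^2+C'\|\mathbf 1_{|\zeta|\leq\lambda}\widehat W\|_2^2
\]
with $C',\lambda$ independent of $v$. So $\|W\|_X\lesssim|v|$ and $\nabla_zU\in X$. On frequencies $|\zeta|\lesssim\lambda$, the embedding $X\subset L^\infty$ has norm $O(\lambda^{N/2})$. By interpolation with \eqref{eq_Str}, the embedding into $L^{2+8/N}$ has norm $O(\lambda^{N/(N+4)})$ there. Summing dyadically gives $U\in L^{2+8/N}$, and $2p-2<2+8/N$.
\end{proof}

\subsection{Rigidity}
For $U\in X$ let $U^\dagger(t,z):=\overline{U(-t,-z)}$, and regard $\bU:=(U,U^\dagger)$ as a single function on two copies of $\R^{1+N}$. Multipliers act on each copy. Since $\widehat{U^\dagger}=\overline{\widehat U}$, every bounded multiplier $b$ satisfies
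\begin{equation}\label{eq_double}
\|b\bU\|_p^p=\|bU\|_p^p+\|\bar bU\|_p^p .
\end{equation}
If $\alpha(\zeta)=(a_i\cdot\zeta+c_i)_{i=1}^j$ is an affine map $\R^N\to\R^j$, we call $a_1,\dots,a_j$ its \emph{rows}. The case $j=0$ is allowed. Roughly speaking, the next result says that the nonlinearity distinguishes a new frequency coordinate from every function of the old ones.

\begin{proposition}\label{prop_rigid}
Let $U$ be an optimizer, let $\alpha:\R^N\to\R^j$ be affine, and let $\ell\in\R^N$ lie outside the span $E$ of its rows. Put $\mathcal W:=\{b(\sigma,\alpha(\zeta))\bU:b\in C_b(\R^{1+j})\}$. There is no family $(\chi_v)_{v\in\R}$ of bounded real Borel functions on $\R^j$ such that $B_v:=\cos(v\,\ell\cdot\zeta)-\chi_v(\alpha(\zeta))$ satisfies
\begin{equation}\label{eq_orth}
\langle B_vW_1,\cN(W)\rangle=0\qquad\text{for all }W,W_1\in\mathcal W,\ v\in\R .
\end{equation}
\end{proposition}

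\begin{proof}
Assume \eqref{eq_orth}. Let $\bF:=\cN(\bU)$, and let $\Sigma$ be the $\sigma$-algebra on $\Omega:=\{\bU\neq0\}$ generated by the null sets and the ratios $W/\bU$, $W\in\mathcal W$.

\smallskip\noindent\emph{Step 1.} We claim that
\begin{equation}\label{eq_orth2}
\langle B_vW_1,\psi\bF\rangle=0\qquad\text{for all }W_1\in\mathcal W\text{ and all bounded $\Sigma$-measurable }\psi .
\end{equation}
Let $\mathcal D$ be the space of functions on $\Co=\R^2$ with Fourier transform in $C_c^\infty(\Co\setminus\{0\})$. For $\varphi\in\mathcal D$, the integral $\int_\Co\cN(W-w\bU)\varphi(w)\d w$ converges in $L^{p'}$. It vanishes outside $\Omega$ and equals $(\cN*\varphi)(W/\bU)\,\bF$ on $\Omega$. By homogeneity and rotation covariance, $\widehat\cN(w)=Cw|w|^{-p-2}$ for $w\neq0$. Here $C\neq0$, because $\cN$ is not a polynomial when $2<p<4$. Hence $\cN*\mathcal D=\mathcal D$, and \eqref{eq_orth2} holds for $\psi=\varphi(W/\bU)$ with $\varphi\in\mathcal D$. By bounded convergence, it holds for $\psi=e^{i\re(W/\bU)}$. Since $\mathcal W$ is a complex vector space, the image of the finite measure $(B_vW_1)\overline\bF\d t\d z$ under any finite collection of ratios has zero Fourier transform. This measure therefore vanishes on $\Sigma$, as claimed.

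\smallskip\noindent\emph{Step 2.} By \eqref{eq_EL} and Lemma \ref{lem_opt}(ii), $\bF$ is a multiple of $(1+\sigma^2)\bU$ and lies in the $L^2$-closure of $\mathcal W$. Thus $|\bU|^{p-2}=\bF/\bU$ is $\Sigma$-measurable. Translates of $\bU$ by vectors in $E$ belong to $\mathcal W$, so their moduli are $\Sigma$-measurable on $\Omega$ too. The same is then true of
\[
r(t,z):=\|\bU(t,z+\cdot)\|_{L^p(E)},\qquad M:=\frac r{1+r},
\]
where $r=|\bU|$ if $E=\{0\}$. Taking $\psi=M$ in \eqref{eq_orth2} gives $\langle B_v\bU,M\bF\rangle=0$. Taking $\psi=M\min\{|\bU|^{2-p},T\}$ with $T\to\infty$, and letting $W_1\to\bF$ in $L^2$, gives $\langle B_v\bF,M\bU\rangle=0$.

The function $M$ is invariant under translations in $E$, so it commutes with the self-adjoint operator $\chi_v(\alpha(\zeta))$. This operator drops out when we subtract the real parts of the two identities. Denoting translation by $v\ell$ with a prime, we are left with
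\begin{equation}\label{eq_comm}
\int(M'-M)\,\re\big(\bF'\overline\bU-\bU'\overline\bF\big)=0 .
\end{equation}

\smallskip\noindent\emph{Step 3.} Divide \eqref{eq_comm} by $v^2$ and integrate over $E$ first. Put $\Delta_v:=|v|^{-1}\|\bU'-\bU\|_{L^p(E)}$. Since $|M'-M|\leq|r'-r|/(1+r+r')$, H\"older's inequality bounds the remaining integrand by $C(r+r')^{p-2}\Delta_v^2$. This majorant converges in $L^1$ as $v\to0$, because $\partial_\ell\bU\in L^p$. Along a sequence $v\to0$, we have $(\bU'-\bU)/v\to\partial_\ell\bU$ in $L^p(E)$ on almost every fibre. On these fibres,
\[
\frac1v\int_E\re\big(\bF'\overline\bU-\bU'\overline\bF\big)\to(p-2)\int_E\re(\partial_\ell\bU\,\overline\bF)=(p-2)r^{p-1}\partial_\ell r .
\]
Dominated convergence yields $\int r^{p-1}(1+r)^{-2}(\partial_\ell r)^2=0$, the integral being taken over both copies of $\R\times E^\perp$. So $r$ is constant in the direction $\ell\notin E$. This contradicts $0<\int r^p<\infty$.
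\end{proof}

\subsection{A functional which detects rank}
After a large boost and a rescaling, the variable $\eta$ becomes an affine function of $\zeta$ with null rows. For $0\leq j\leq m$, we therefore let $\mathcal X_j$ be the set of pairs $(U,\alpha)$, where $U\in\mathcal M$ and $\alpha:\R^N\to\R^j$ is affine with $Q(a_i,a_{i'})=0$ for all $i,i'$. Let $\mathcal X_j^0$ be the closed subset on which the rows are linearly dependent. For $b\in C_b(\R^{1+j})$, define
\[
\Phi_b(U,\alpha):=\|b(\sigma,\alpha(\zeta))\bU\|_p^p .
\]
By \eqref{eq_Str} and dominated convergence, $\Phi_b$ is bounded and continuous on $\mathcal X_j$, and it respects bounded pointwise limits in $b$. Moreover, $\Phi_b^{1/p}$ is Lipschitz in $b$ for the supremum norm and in $U\in X$, uniformly in $\alpha$. If $b$ has compact support, then $\Phi_b$ vanishes as $\alpha\to\infty$, since $|\alpha(\zeta)|\to\infty$ almost everywhere along a subsequence. Let $\mathcal C_j$ be the convex cone of finite sums $\sum_l\Phi_{b_l}$ with $b_l\in C_c(\R^{1+j})$.

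\begin{proposition}\label{prop_select}
For each $0\leq j\leq m$, there is $\Phi\in\mathcal C_j$ whose maximum over $\mathcal X_j$ is positive and is not attained on $\mathcal X_j^0$.
\end{proposition}

\begin{proof}
The case $j=0$ is clear, as $\mathcal X_0^0$ is empty. Let $j<m$, let $\Phi^0\in\mathcal C_j$ be as in the statement, and suppose that the statement fails for $j+1$.

Let $\mathcal Y_0$ be the compact set of maximum points of $\Phi^0$. Fix a dense sequence $(b_i)_{i\geq1}$ in $C_0(\R^{1+j})$, and let $\mathcal Y_i$ be the set of maximum points of $\Phi_{b_i}$ on $\mathcal Y_{i-1}$. On the nonempty set $\mathcal Y:=\bigcap_i\mathcal Y_i$, every $\Phi_b$ with $b\in C_b(\R^{1+j})$ is constant. Pick $(U,\alpha)\in\mathcal Y$. Maximal null subspaces of $Q$ have dimension $m>j$, so there is a vector $\ell$ outside the span of the rows of $\alpha$ such that
\[
\mathsf x:=\big(U,\ \zeta\mapsto(\alpha(\zeta),\ell\cdot\zeta)\big)\in\mathcal X_{j+1}.
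\]

By assumption, the convex cone $\{\Phi-\Phi(\mathsf x):\Phi\in\mathcal C_{j+1}\}$ contains no function which is strictly negative on the compact space $\mathcal X_{j+1}^0\cup\{\infty\}$. The Hahn--Banach theorem provides a positive measure $\mu$ on $\mathcal X_{j+1}^0$, of mass at most one, with
\begin{equation}\label{eq_HB}
\Phi(\mathsf x)\leq\int\Phi\d\mu\qquad\text{for all }\Phi\in\mathcal C_{j+1}.
\end{equation}
By bounded convergence, \eqref{eq_HB} extends to all $\Phi_b$ with $b\in C_b(\R^{2+j})$, including those for which $b$ does not depend on the last variable. Apply it successively to $\Phi^0,\Phi_{b_1},\Phi_{b_2},\dots$. We find that $\mu$ is a probability measure, carried by points $(\tilde U,(\tilde\alpha,\tilde\alpha_{j+1}))$ with $(\tilde U,\tilde\alpha)\in\mathcal Y$. At such a point the rows of $\tilde\alpha$ are independent. Therefore $\tilde\alpha_{j+1}=\lambda\circ\tilde\alpha$ for an affine function $\lambda:\R^j\to\R$, which depends continuously on the point.

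Now let $b,b'\in C_b(\R^{1+j})$, with associated functions $W,W_1\in\mathcal W$, and let $w\in\Co$. Apply \eqref{eq_HB} to $b+wb'\cos(v\eta_{j+1})$, where $\eta_{j+1}$ is the last variable. Since all the functionals of level $j$ are constant on $\mathcal Y$, we get
\[
\|W+w\cos(v\,\ell\cdot\zeta)W_1\|_p^p\leq\int\|W+w\cos(v\lambda(\alpha(\zeta)))W_1\|_p^p\d\mu .
\]
Both sides agree at $w=0$, hence so do their differentials there. This is \eqref{eq_orth} with $\chi_v:=\int\cos(v\lambda(\cdot))\d\mu$, contradicting Proposition \ref{prop_rigid}.
\end{proof}

\section{Selecting a boost}\label{sec_boost}

In this section, we turn Proposition \ref{prop_select} into a multiplier which depends only on $\tau+|\xi|^2$ and $\eta$, and whose almost optimizers are asymmetric in $\xi$.

Let $\mathcal P$ be the compact set of orthogonal projections $P$ of $\R^n$ with $\dim\ker P<m$, and put $\theta(w):=w/(1+|w|)$ for $w\in\R^n$. Given $R>0$, we call a multiplier $K\geq0$ \emph{$R$-skew} if there is $c>0$ such that
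\begin{equation}\label{eq_skew}
\sup_{a\in\R^m}\Big|\int e^{-|\eta/R-a|^2}\,\theta(P\xi/R)\,K|\widehat F|^2\d\tau\d\zeta\Big|\geq c
\end{equation}
whenever $P\in\mathcal P$, $\|F\|_{p'}=1$ and $\langle KF,F\rangle\geq\Lambda(K)-c$.

For $m\geq1$, take $\Phi=\sum_{l=1}^I\Phi_{b_l}\in\mathcal C_m$ from Proposition \ref{prop_select}. By uniform approximation, we may assume $b_l\in C_c^\infty$. Define
\[
K_{\delta,R}:=K_\circ\Big(1+2\delta\re\sum_{l=1}^Ib_l(\sigma,\eta/R)\,e^{ilR\eta_1}\Big).
\]
We only consider $\delta>0$ so small that $\frac12K_\circ\leq K_{\delta,R}\leq2K_\circ$. The oscillating terms create faint, distant copies of an optimizer, whose contribution is measured by $\Phi$.

\begin{proposition}\label{prop_skew}
Let $m\geq1$. There exist $\delta,R>0$ such that $K_{\delta,R}$ is $R$-skew.
\end{proposition}

\begin{proof}
Conjugation by an element of $\mathcal G$ replaces $(\xi,\eta)$ in a multiplier by $L\zeta+c$. We write
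\begin{equation}\label{eq_frame}
L\zeta+c=R\,(\alpha'(\zeta),\alpha(\zeta))\in\R^n\times\R^m
\end{equation}
and call this a \emph{frame}. The rows of $\alpha$ satisfy $Q(a_i,a_{i'})=-R^{-2}\delta_{ii'}$. Conversely, every such $\alpha$ belongs to a frame. The factor $e^{ilR\eta_1}$ becomes, up to a constant phase, translation by $lR^2a_1$, and $|R^2a_1|\geq R$.

Fix $\delta$, let $R=\nu\to\infty$, and let $K_\nu$ denote $K_{\delta,\nu}$ in a frame with $\alpha_\nu\to\alpha$. The limit either has null rows or is $\infty$, in which case we set $\Phi(\cdot,\alpha)=0$. For fixed $F\in L^{p'}$ we have $K_\nu F=K_\circ F+\delta H_\nu$. Up to constant phases and an error $o(1)$ in $L^p$, the function $H_\nu$ is a sum of translates of $b_l(\sigma,\alpha)K_\circ F$ and $\bar b_l(\sigma,\alpha)K_\circ F$. These translates move away from the origin and from each other. By \eqref{eq_double},
\begin{equation}\label{eq_H}
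H_\nu\to0\text{ in }L^p_{\textup{loc}},\qquad\|H_\nu\|_p^p\to\Phi(K_\circ F,\alpha).
\end{equation}
Below, $o_\delta(1)$ tends to zero with $\delta$. We shall use the identity
\begin{equation}\label{eq_Young}
\max_{\rho\geq0}\Big(2\delta\rho\,\Lambda_\circ^{1/2}A^{1/p}-\frac2{p'}\Lambda_\circ\rho^{p'}\Big)=C_\circ\delta^pA,\qquad C_\circ:=\frac2p\Lambda_\circ^{1-p/2},\quad A\geq0 .
\end{equation}

\smallskip\noindent\emph{Step 1: Lower bound.} Let $(U,\alpha)$ maximize $\Phi$ on $\mathcal X_m$. The rows $a_i$ are independent, so there are vectors $a_i^*$ with $Q(a_i^*,a_{i'}^*)=0$ and $Q(a_i,a_{i'}^*)=-\frac12\delta_{ii'}$. The rows $a_i+\nu^{-2}a_i^*$ define frames with $\alpha_\nu\to\alpha$. Take $F=U^*$ in \eqref{eq_H}, and test $K_\nu$ on
\[
(1-\rho^{p'})^{1/p'}U^*+\rho\,\cN(H_\nu)/\|H_\nu\|_p^{p-1},
\]
whose $L^{p'}$-norm tends to one. Using $K_\nu\geq0$ and \eqref{eq_EL}, we obtain
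\[
\liminf_{\nu\to\infty}\Lambda(K_{\delta,\nu})\geq\Lambda_\circ(1-\rho^{p'})^{2/p'}+2\delta\rho(1-\rho^{p'})^{1/p'}\Lambda_\circ^{1/2}(\max\Phi)^{1/p}.
\]
The optimal $\rho\cong\delta^{p-1}$ from \eqref{eq_Young} gives
\begin{equation}\label{eq_lower}
\liminf_{\nu\to\infty}\Lambda(K_{\delta,\nu})\geq\Lambda_\circ+C_\circ\delta^p\big(\max\Phi-o_\delta(1)\big).
\end{equation}

\smallskip\noindent\emph{Step 2: Upper bound.} Suppose that the proposition is false. For each $\delta$ and $\nu$, choose $P_\nu\in\mathcal P$ and a unit vector $F_\nu\in L^{p'}$ such that $\langle K_{\delta,\nu}F_\nu,F_\nu\rangle\geq\Lambda(K_{\delta,\nu})-1/\nu$, while the left side of \eqref{eq_skew} is at most $1/\nu$. Then $\langle K_\circ F_\nu,F_\nu\rangle\geq\Lambda_\circ-C\delta$ for large $\nu$. By Lemma \ref{lem_opt}(i), after passing to suitable frames and to a subsequence, there is $U_\delta\in\mathcal M$ with $\|F_\nu-U_\delta^*\|_{p'}\leq o_\delta(1)$. We may also assume $\alpha_\nu\to\alpha_\delta$.

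The bound $\|K_\nu F_\nu\|_p\leq\Lambda(K_\nu)$ shows that H\"older's inequality for $\langle K_\nu F_\nu,F_\nu\rangle$ is asymptotically an equality. Hence $F_\nu-\cN(K_\nu F_\nu/\Lambda(K_\nu))\to0$ in $L^{p'}$. As $K_\nu F_\nu$ is bounded in $X$, a subsequence of $F_\nu$ converges almost everywhere, and weakly, to some $F$. Let $\rho:=\lim\|F_\nu-F\|_{p'}=o_\delta(1)$. The Brezis--Lieb lemma gives $\|F\|_{p'}^{p'}=1-\rho^{p'}$. Expanding around $F$ and using \eqref{eq_H},
\[
\limsup_{\nu\to\infty}\Lambda(K_\nu)\leq\Lambda_\circ(1-\rho^{p'})^{2/p'}+2\delta\rho\,\Phi(K_\circ F,\alpha_\delta)^{1/p}+2\Lambda_\circ\rho^2 .
\]
Now $\rho^2=o_\delta(1)\rho^{p'}$ and $\|K_\circ F-\Lambda_\circ^{1/2}U_\delta\|_X=o_\delta(1)$. By \eqref{eq_Young}, the right side is at most $\Lambda_\circ+C_\circ\delta^p(\Phi(U_\delta,\alpha_\delta)+o_\delta(1))$. Comparison with \eqref{eq_lower} shows that $\Phi(U_\delta,\alpha_\delta)\to\max\Phi$ as $\delta\to0$. Thus a subsequence of $(U_\delta,\alpha_\delta)$ converges to a maximum point $(U,\alpha)$ of $\Phi$, and $\alpha$ is surjective.

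\smallskip\noindent\emph{Step 3: Conclusion.} Select a diagonal sequence along which
\[
\delta\to0,\qquad\nu\to\infty,\qquad F_\nu\to U^*\text{ in }L^{p'},\qquad\alpha_\nu\to\alpha,\qquad P_\nu\to P\in\mathcal P .
\]
Then $K_\nu|\widehat F_\nu|^2\to K_\circ|\widehat{U^*}|^2$ in $L^1$. Let $\pi$ be the image of this limit measure under $(\tau,\zeta)\mapsto\alpha(\zeta)$. It is nonzero and absolutely continuous on $\R^m$.

By \eqref{eq_frame}, the linear parts $A_\nu',A_\nu$ of $\alpha_\nu',\alpha_\nu$ satisfy $|A_\nu'\zeta|^2=|A_\nu\zeta|^2+\nu^{-2}Q(\zeta)$. Along a subsequence we therefore have $A_\nu'\to S\circ\lim A_\nu$, with a linear isometry $S:\R^m\to\R^n$. Along a further subsequence, $\theta(P_\nu\alpha_\nu'(\zeta))\to\Theta(\alpha(\zeta))$ pointwise. Here either $\Theta(\eta)=\theta(PS\eta+w)$ for some $w\in\R^n$, or $\Theta$ is a constant unit vector; the second case occurs when $P_\nu\alpha_\nu'(0)\to\infty$. Since $\dim\ker P<m$, we have $PS\neq0$. In both cases, $\Theta\neq0$ almost everywhere.

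On the other hand, the choice of $F_\nu$ gives $\int e^{-|\eta-a|^2}\Theta(\eta)\d\pi(\eta)=0$ for all $a\in\R^m$. This forces $\Theta\pi=0$, a contradiction.
\end{proof}

Next we reduce $\eta$ to finitely many values, by a transference argument of de Leeuw type \cite{dL65}.

\begin{proposition}\label{prop_T}
Let $m\geq0$. There exist $R>0$, a finite set $J\subset\Z^m$ and nonnegative $K_j\in C_c^\infty(\R)$, not all zero, such that the operator
\[
\mathcal T:L^2(\R^{1+n})^J\to L^p(\R^{1+n}\times\T^m),\qquad\mathcal Tf:=\sum_{j\in J}e^{ij\cdot y}K_j(\tau+|\xi|^2)^{1/2}f_j,
\]
has the following property. If $\|f^\nu\|_2=1$, $\|\mathcal Tf^\nu\|_p\to\|\mathcal T\|$ and $P_\nu\in\mathcal P$, then
\begin{equation}\label{eq_Tskew}
\liminf_{\nu\to\infty}\sum_{j\in J}\Big|\int\theta(P_\nu\xi/R)\,|\widehat{f_j^\nu}|^2\d\tau\d\xi\Big|>0 .
\end{equation}
\end{proposition}

\begin{proof}
If $m=0$, then $\mathcal P$ is empty and any $K_0\neq0$ will do. Otherwise, take $K=K_{\delta,R}$ from Proposition \ref{prop_skew}. Let $K'$ be its product with a smooth cutoff in $(\sigma,\eta)$ with values in $[0,1]$. As the cutoff increases to one, $\Lambda(K')\to\Lambda(K)$. An almost optimizer $F$ for $K'$ is then an almost optimizer for $K$, and $\langle(K-K')F,F\rangle$ is small. So some $K'$ is $R$-skew. It is a $C_c^\infty$ function of $(\tau+|\xi|^2,\eta)$.

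Consider $K'$ and its products with the weights in \eqref{eq_skew}. Each of these is a convolution in $y$, whose kernel takes values in the operators $L^{p'}(\R^{1+n})\to L^p(\R^{1+n})$. By the Strichartz estimate in $\R^{1+n}$, the kernel has norm $O_l(\langle y\rangle^{-l})$ for every $l$, uniformly in $a$ and $P$. If $y$ ranges over $(\R/T\Z)^m$ with Lebesgue measure instead, the kernel is replaced by its periodization. For $F$ supported in $y\in[0,T-\sqrt T]^m$, the periodic and nonperiodic quadratic forms therefore differ by $o(1)\|F\|_{p'}^2$ as $T\to\infty$.

Every unit vector of the periodic $L^{p'}$-space has a translate within $o(1)$ of such an $F$, uniformly, as one sees by averaging over translations. The same holds for each fixed element of the nonperiodic space. It follows that the periodic constants converge to $\Lambda(K')$, and that the periodic version of \eqref{eq_skew} holds for large $T$, with a smaller $c$. Fix such a $T$, rescale $y$, and put $K_j:=K'(\cdot,2\pi j/T)$.

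Finally, given $f^\nu$, set $F_\nu:=\cN(\mathcal Tf^\nu)/\|\mathcal Tf^\nu\|_p^{p-1}$. Then $\langle\mathcal T^*F_\nu,f^\nu\rangle\to\|\mathcal T\|$, so $\mathcal T^*F_\nu-\|\mathcal T\|f^\nu\to0$ in $L^2$. The periodic version of \eqref{eq_skew}, applied to $F_\nu$, implies \eqref{eq_Tskew}.
\end{proof}

\section{Return to the sphere}\label{sec_sphere}

In this section, we complete the proof of Theorem \ref{thm_main}. Frequencies in $\R^d$ are now denoted by $\Xi$, and $\beta:=(d+1)(\frac12-\frac1p)\in(0,1)$. We need two more ingredients. The first is proved in Appendix \ref{app_torus}.

\begin{lemma}\label{lem_torus}
There exist a finite set $J'\subset\Z^3$ containing $0$ and weights $w_a>0$ such that the operator
\[
\mathcal S:\Co^{J'}\to L^p(\T^3),\qquad\mathcal Sc:=\sum_{a\in J'}w_a^{1/2}c_ae^{ia\cdot\vartheta},
\]
has the following property. If $|c|=1$ and $\|\mathcal Sc\|_p=\|\mathcal S\|$, then $|c_0|^2>\frac12$ and $c$ is not a multiple of a real vector.
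\end{lemma}

The second is a standard consequence of bilinear restriction theory. For small $h>0$, partition $\mathbb S^{d-1}$ into sets $\Gamma$ comparable to caps of radius $\sqrt h$. Let $u_\Gamma$ be the part of $u$ with frequencies in the cone over $\Gamma$. An \emph{$h$-shell} is a set $\{||\Xi|-r|\leq Ch\}$ with $r\cong1$.

\begin{lemma}\label{lem_caps}
Let each of $\widehat u$ and $\widehat v$ be supported in an $h$-shell.
\begin{enumerate}
\item[(i)] For every $\delta>0$, we have $\|u\|_p\leq h^{\beta/2}\big(\delta\|u\|_2+C_\delta\max_\Gamma\|u_\Gamma\|_2\big)$.
\item[(ii)] If $\operatorname{dist}(\Gamma,\Gamma'\cup-\Gamma')\geq M\sqrt h$, then $\|u_\Gamma v_{\Gamma'}\|_{p/2}\lesssim M^{\frac2p-1}h^\beta\|u\|_2\|v\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that the shell has radius one and that $\widehat u$ is supported over a small fixed cap. Choose $q$ with $\max\{p,2+\frac4d\}<q<2_\star$, and put $\beta_q:=(d+1)(\frac12-\frac1q)<1$. For densities $f_1,f_2$ on two caps whose diameters and distance are comparable to $\rho$, Tao's theorem \cite[Theorem 1.1 and \S9]{Ta03} and parabolic rescaling \cite{TVV98} bound the $L^{q/2}$-norm of the product of their Fourier extensions by $C\rho^{2\beta_q-2}\|f_1\|_2\|f_2\|_2$. Foliate the shell by translates of the sphere. For the corresponding parts $u_1,u_2$ of $u$, we obtain
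\[
\|u_1u_2\|_{q/2}\lesssim h^{\beta_q}(h/\rho^2)^{1-\beta_q}\|u_1\|_2\|u_2\|_2 .
\]
Interpolation with the trivial $L^1$-bound gives $\|u_1u_2\|_{p/2}\lesssim h^\beta(h/\rho^2)^{c}\|u_1\|_2\|u_2\|_2$ for some $c>0$.

Perform a Whitney decomposition of $u^2$ down to the scale $M\sqrt h$. The separated pairs contribute $O(M^{-2c}h^\beta\|u\|_2^2)$ in $L^{p/2}$. The remaining products have Fourier supports in boundedly overlapping cubes. As $1<p/2<2$, their $L^{p/2}$-norms may be summed in $\ell^{p/2}$; see \cite[Lemma 6.1]{TVV98}. By Hausdorff--Young, they contribute at most $C_Mh^\beta(\sum_\Gamma\|u_\Gamma\|_2^p)^{2/p}$. Taking $M$ large proves (i).

(ii) The Fourier support of $u_\Gamma$ meets any translate of the reflected Fourier support of $v_{\Gamma'}$ in a set of measure $O(h^{(d+1)/2}/M)$. Hence $\|u_\Gamma v_{\Gamma'}\|_2^2\lesssim M^{-1}h^{(d+1)/2}\|u\|_2^2\|v\|_2^2$. Interpolate again with the $L^1$-bound.
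\end{proof}

\subsection{Concentric shells}
For $\mathbf j=(j,a)\in J\times J'\subset\Z^{m+3}$, let $K_{\mathbf j}:=w_aK_j$. Given a large integer $D$, define
\[
\omega:=(D,D^2,\dots,D^{m+3}),\qquad\Psi_D(r):=\sum_{\mathbf j}K_{\mathbf j}(r-\omega\cdot\mathbf j),\qquad\kappa(\Xi):=\Psi_D\Big(\frac{|\Xi|^2-1}h\Big).
\]
If $h\leq e^{-D}$, then $\kappa$ is uniformly bounded and is supported on a fixed number of $h$-shells. The next proof begins with an antipodal concentration argument of the kind developed for the Stein--Tomas inequality in \cite{CS12,FLS16}.

\begin{proposition}\label{prop_sphere}
Consider a sequence $D\to\infty$ together with numbers $0<h\leq e^{-D}$, real-valued unit vectors $f\in L^2(\R^d)$ and closed subgroups $H\subset O(d)$, all depending on $D$. Assume that $\|\kappa^{1/2}f\|_p^2=\Lambda(\kappa)+o(h^\beta)$ and that $f\circ A=\pm f$ for each $A\in H$. Then, for large $D$, the space of vectors fixed by $H$ has dimension at least $k$.
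\end{proposition}

\begin{proof}
It suffices to reach the conclusion along a subsequence.

\smallskip\noindent\emph{Step 1: Rescaling.} Fix $M$. Let $\mathbf f=(f_{\mathbf j})$ be bounded in $L^2(\R^{1+n})^{J\times J'}$, with Fourier support in $Z_M:=\{|\tau|+|\xi|^2\leq M\}$. For large $D$, the images of $Z_M$ under the maps
\[
\Xi_{\mathbf j}(\tau,\xi):=\big(\sqrt h\,\xi,\ 1+\tfrac h2(\tau+\omega\cdot\mathbf j)\big)
\]
are disjoint. There is a unique real function $\mathcal E\mathbf f$ on $\R^d$ with Fourier support in these images and their antipodes, such that $\widehat{f_{\mathbf j}}=h^{(d+1)/4}\,\widehat{\mathcal E\mathbf f}\circ\Xi_{\mathbf j}$ on $Z_M$. It satisfies $\|\mathcal E\mathbf f\|_2=\|\mathbf f\|_2$. Uniformly on $Z_M$, we have $\kappa\circ\Xi_{\mathbf j}=K_{\mathbf j}(\tau+|\xi|^2)+o(1)$. Consequently,
\[
(\kappa^{1/2}\mathcal E\mathbf f)\big(x/\sqrt h,\,2t/h\big)=h^{\frac{d+1}4}\re\Big(e^{2it/h}\sum_{\mathbf j}e^{it\omega\cdot\mathbf j}U_{\mathbf j}(t,x)\Big),
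\]
where $U_{\mathbf j}=K_{\mathbf j}^{1/2}f_{\mathbf j}+o(1)$ in $L^p$.

By Bernstein's inequality, $U_{\mathbf j}$ is within $O_M(\delta)$ in $L^p$ of a function which is constant in $t$ on intervals of length $\delta$. The curve $t\mapsto(2t/h,t\omega)$ equidistributes in $\T^{m+4}$ on each such interval, uniformly in its position, because $|2l_0/h+l\cdot\omega|\to\infty$ for every nonzero integer vector $(l_0,l)$. It follows that
\begin{equation}\label{eq_avg}
h^{-\beta/2}\|\kappa^{1/2}\mathcal E\mathbf f\|_p=C_p\|(\mathcal T\otimes\mathcal S)\mathbf f\|_p+o(1),\qquad C_p:=2^{1/p}\|\cos\|_{L^p(\T)},
\end{equation}
uniformly in $\mathbf f$. This persists if $M\to\infty$ sufficiently slowly. Testing on tensor products gives
\begin{equation}\label{eq_lowerk}
\liminf h^{-\beta/2}\Lambda(\kappa)^{1/2}\geq C_p\|\mathcal T\|\|\mathcal S\|>0 .
\end{equation}

\smallskip\noindent\emph{Step 2: Concentration.} Let $u:=\kappa^{1/2}f$ and $\delta>0$. Only $O_\delta(1)$ caps satisfy $\|f_\Gamma\|_2\geq\delta/C_\delta$. By Lemma \ref{lem_caps}(i), the others contribute $O(\delta h^{\beta/2})$ to $\|u\|_p$. Along a subsequence, group the former caps into clusters which, modulo the antipodal map, have diameter $O(\sqrt h)$ and mutual distances $\gg\sqrt h$. Let $f^i,u^i$ be the associated parts of $f,u$. Lemma \ref{lem_caps}(ii) gives $\int|u^i|^{p-1}|u^{i'}|=o(h^{p\beta/2})$ for $i\neq i'$. Using \eqref{eq_lowerk}, we infer
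\[
\|u\|_p\leq\Big(\sum_i\|u^i\|_p^p\Big)^{1/p}+(C\delta+o(1))h^{\beta/2}\leq\Lambda(\kappa)^{1/2}\Big(\max_i\|f^i\|_2^{1-2/p}+C'\delta+o(1)\Big).
\]
So a single cluster carries all but $O(\delta)$ of the mass of $f$. A diagonal argument produces unit vectors $e=e_D$ such that the mass of $|\widehat f|^2$ at angular distance more than $M\sqrt h$ from $\pm e$ tends to zero as first $D\to\infty$ and then $M\to\infty$. The mass outside the support of $\kappa$ also tends to zero, by almost optimality.

Since $|\widehat f|$ is $H$-invariant, there is a character $\chi:H\to\{\pm1\}$ with $|Ae-\chi(A)e|\lesssim\sqrt h$ for all $A\in H$. Replace $e$ by the normalized Haar average of $\chi(A)Ae$, which moves it by $O(\sqrt h)$. After a rotation, $e$ is the last basis vector, and each $A\in H$ has the form $\chi(A)(A'\oplus1)$ with $A'\in O(n)$.

Define $\mathbf f$ by $\widehat{f_{\mathbf j}}:=h^{(d+1)/4}\mathbf 1_{Z_M}\,\widehat f\circ\Xi_{\mathbf j}$, where $M\to\infty$ slowly. Then $\|f-\mathcal E\mathbf f\|_2\to0$. Lemma \ref{lem_caps}(i) gives $\Lambda(\kappa)\lesssim h^\beta$, so \eqref{eq_avg} and \eqref{eq_lowerk} imply
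\begin{equation}\label{eq_prod}
\|\mathbf f\|_2\to1,\qquad\liminf\|(\mathcal T\otimes\mathcal S)\mathbf f\|_p\geq\|\mathcal T\|\|\mathcal S\| .
\end{equation}

\smallskip\noindent\emph{Step 3: Factorization.} Take a singular value decomposition $\mathbf f=\sum_i\lambda_i\,\phi^i\otimes c^i$, with $\lambda_1\geq\lambda_2\geq\dots\geq0$ and orthonormal systems $\phi^i\in L^2(\R^{1+n})^J$ and $c^i\in\Co^{J'}$. Applying the bound for $\mathcal T$ at each point of $\T^3$, we get
\[
\|(\mathcal T\otimes\mathcal S)\mathbf f\|_p^2\leq\|\mathcal T\|^2\Big\|\sum_i\lambda_i^2|\mathcal Sc^i|^2\Big\|_{p/2}\leq\|\mathcal T\|^2\sum_i\lambda_i^2\|\mathcal Sc^i\|_p^2 .
\]
We may assume that $\lambda_i$ and $c^i$ converge. By \eqref{eq_prod}, $\lim c^i$ maximizes $\|\mathcal Sc\|_p$ whenever $\lim\lambda_i>0$. Lemma \ref{lem_torus} shows that no two maximizers are orthogonal. Therefore
\begin{equation}\label{eq_factor}
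\mathbf f=\phi\otimes c+o(1),\qquad\|\phi\|_2=1,\qquad\|\mathcal T\phi\|_p\to\|\mathcal T\|,
\end{equation}
where $\phi=\phi^1$ and $c$ is a fixed maximizer for $\mathcal S$.

\smallskip\noindent\emph{Step 4: Symmetries.} Suppose that $\chi(A)=-1$ for some $A\in H$. Since $f$ is real, we have $\overline{\widehat{f_{\mathbf j}}(\tau,A'\xi)}=\pm\widehat{f_{\mathbf j}}(\tau,\xi)$, with a sign independent of $\mathbf j$. The numbers $\sum_j\langle f_{(j,a)},f_{(j,a')}\rangle$ are then real. By \eqref{eq_factor} they tend to $c_a\overline{c_{a'}}$, and by Lemma \ref{lem_torus} these limits are not all real. Hence $H\subset O(n)\times\{1\}$ for large $D$.

Let $P$ be the orthogonal projection of $\R^n$ whose kernel is the fixed space of $H$ in $\R^n$. The vector $\int\theta(P\xi/R)|\widehat{f_{\mathbf j}}|^2$ is fixed by $H$ and lies in the range of $P$, so it vanishes. Summing over $a$ and using \eqref{eq_factor}, we find $\int\theta(P\xi/R)|\widehat{\phi_j}|^2\to0$ for each $j\in J$. By Proposition \ref{prop_T}, $P\notin\mathcal P$ for large $D$. Thus $\dim\ker P\geq m$, and $H$ fixes $\ker P\oplus\R e$, a space of dimension at least $k$.
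\end{proof}

\subsection{The symbols}
\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\varphi$ be smooth and increasing on $[0,\infty)$, with $\varphi(r)=r^2-1$ for $r\leq2$ and $\varphi(r)\cong r^{2s/\gamma}$ for $r\geq2$. If $s=\gamma$, take $\varphi(r)=r^2-1$ throughout. Fix $\gamma_0\in(1,\gamma)$ with $s\gamma_0/\gamma>\frac d{d+1}$. Choose a smooth positive function $\psi_D\leq D^{-1}\langle\cdot\rangle^{\gamma-\gamma_0}$ which equals one outside a compact set, and put
\begin{equation}\label{eq_symbol}
G_D:=\big(\Psi_D+\psi_D\langle\cdot\rangle^{-\gamma}\big)^{-1},\qquad g_\eps(r):=\eps\,G_D(\varphi(r)/h),\qquad h:=\eps^{1/\gamma}.
\end{equation}
For fixed $D$ we have $G_D\cong\langle\cdot\rangle^\gamma$, so $g_\eps\cong\eps+|\varphi|^\gamma$ is $(s,\gamma)$-admissible. If $s=\gamma=2$, it agrees with the biharmonic symbol outside a shell of width $O(\sqrt\eps)$. Furthermore,
\begin{equation}\label{eq_approx}
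|1/G_D-\Psi_D|\leq D^{-1}\langle\cdot\rangle^{-\gamma_0}.
\end{equation}

For the polynomial version, take $\varphi(r)=r^2-1$ and $\gamma_0=2$, and let $\Psi_D$ be supported in $[-T,T]$. Approximate $(\Psi_D+(4D)^{-1}\langle\cdot\rangle^{-2})^{-1}$ uniformly on $[-3T,3T]$ by a real polynomial, and add $(r/2T)^\gamma$ with a large even $\gamma=\gamma(D)$. The result is a positive polynomial $G_D$ of degree $\gamma$ which obeys \eqref{eq_approx}. Define $g_\eps$ and $h$ as in \eqref{eq_symbol}; this symbol is $(\gamma,\gamma)$-admissible.

In either version, $h^{\gamma_0}\langle\varphi/h\rangle^{\gamma_0}$ is an admissible symbol with parameter $h^{\gamma_0}$, and it does not depend on $D$. By \cite[Theorem 1.3]{MOS24}, every $(s,\gamma)$-admissible symbol satisfies $\textup R^\circ_\eps(p)\cong\eps^{1-\beta/\gamma}$ when $2<p<2_\star$. This gives $\Lambda(\langle\varphi/h\rangle^{-\gamma_0})\lesssim h^\beta$. Together with \eqref{eq_approx} and the inequality $|\sqrt a-\sqrt b|^2\leq|a-b|$, it yields
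\begin{equation}\label{eq_close}
\big\|(\eps/g_\eps)^{1/2}-\kappa^{1/2}\big\|_{L^2\to L^p}\lesssim D^{-1/2}h^{\beta/2}\qquad\text{for }h\leq e^{-D}\text{ and large }D .
\end{equation}

Suppose that the conclusion of the theorem fails for every $D$. Then there are $\eps$ with $h\leq e^{-D}$ and real functions $u$ with
\[
\textup q_\eps(u)=1\leq(1+D^{-1})\,\textup R^\circ_\eps(p)\,\|u\|_p^2,
\]
such that $\Sym(u)$ fixes no $k$-dimensional affine subspace pointwise. The group $H:=\Sym(u)$ is compact, since $0\neq u\in L^2$. After a translation, $H\subset O(d)$. The function $f:=g_\eps^{1/2}u$ is a real unit vector in $L^2$ with the same symmetries as $u$, and
\[
\|(\eps/g_\eps)^{1/2}f\|_p^2=\eps\|u\|_p^2\geq(1+D^{-1})^{-1}\Lambda(\eps/g_\eps).
\]
By \eqref{eq_close} and $\Lambda(\kappa)\lesssim h^\beta$, we conclude that $\|\kappa^{1/2}f\|_p^2=\Lambda(\kappa)+o(h^\beta)$. This contradicts Proposition \ref{prop_sphere}.
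\end{proof}

\appendix

\section{An inverse Strichartz estimate}\label{app_inverse}

In signature $(1,1)$, refined estimates and profile decompositions at the critical exponent are due to Rogers--Vargas \cite{RV06} and Dodson--Marzuola--Pausader--Spirn \cite{DMPS18}. Our exponent is subcritical, which permits a direct argument in any signature.

\begin{proof}[Proof of Lemma \ref{lem_inverse}]
Implicit constants may depend on $c$. Write $B_C$ for the centred ball of radius $C$ in $\R^N$.

\smallskip\noindent\emph{Step 1: A good time slice.} Since $2<p<p_k$, estimate \eqref{eq_Str} provides $\lambda\cong1$ such that $E:=\{\lambda\leq|U|\leq1/\lambda\}$ has measure $\cong1$. Its slices satisfy $|E_t|\lesssim1$. With $G:=\mathbf 1_EU$, we have
\[
1\lesssim|\langle G,U\rangle|^2\leq\langle K_\circ G,G\rangle=\frac12\iint e^{-|s|}\langle e^{-isQ(D)}G(t),G(t+s)\rangle\d s\d t .
\]
For a large $T\cong1$, the values of $s$ outside $\mathcal I:=\{1/T\leq|s|\leq T\}$ contribute at most half of this. Define
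\[
I_t(f):=\int_{\mathcal I}|\langle e^{-isQ(D)}f,G(t+s)\rangle|\d s,\qquad[f]:=\|e^{-isQ(D)}f\|_{L^4(\mathcal I\times\R^N)} .
\]
Then $\int I_t(G(t))\d t\gtrsim1$. Put $e(t):=\int_{-T}^T|E_{t+s}|\d s$. H\"older's inequality and the dispersive estimate give $I_t(f)\lesssim[f]\,e(t)^{3/4}$ and $[f]\lesssim\|f\|_{4/3}$. Therefore $\int I_t(G(t))^{2/3}\d t\lesssim\int|E_t|^{1/2}e(t)^{1/2}\d t\lesssim1$. After a time translation, we thus have $I_0(G(0))\gtrsim1$.

\smallskip\noindent\emph{Step 2: Finding a Lorentz frame.} We claim that if $|f|\lesssim\mathbf 1_S$, $|S|\lesssim1$ and $[f]\gtrsim1$, then
\begin{equation}\label{eq_ball}
|S\cap(z_0+LB_C)|\gtrsim1\quad\text{for some }z_0\in\R^N,\ L\in O(Q),\ C\lesssim1 .
\end{equation}
The explicit kernel of the propagator gives
\begin{equation}\label{eq_L4}
[f]^4\lesssim\int_{-T}^T\big\|\widehat{e^{isQ}f}\big\|_4^4\d s .
\end{equation}
Majorize $\mathbf 1_{[-T,T]}$ by a nonnegative Schwartz function with compactly supported Fourier transform, and expand the fourth power. We find $z_0\in S$ such that, with $S':=S-z_0$, the set
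\[
\Pi:=\{(a,b):\ a,\ b,\ a+b\in S',\ |Q(a,b)|\leq C\}
\]
has measure $\gtrsim1$. We discard those $a$ whose fibre in $\Pi$ has small measure.

The measure of $\{(b_1,\dots,b_N)\in(S')^N:|\det(b_1,\dots,b_N)|\leq\delta\}$ tends to zero with $\delta$, uniformly in $S'$. Indeed, the determinant is linear in the components of the $b_i$ along any fixed direction. By the one-dimensional rearrangement inequality of \cite{BLL74}, this measure does not decrease under Steiner symmetrization, so it is largest when $S'$ is a centred ball.

By Fubini's theorem, there are therefore $b_1,\dots,b_N$ with determinant $\gtrsim1$ in modulus which lie in the fibres of a set of points $a$ of measure $\gtrsim1$. These points belong to the symmetric convex body $V:=\{a:|Q(a,b_i)|\leq C\text{ for all }i\}$, and $|V|\lesssim1$. Repeat the argument in the second variable for $\Pi\cap(V\times\R^N)$. This gives a symmetric convex body $V'$ with $|V'|\lesssim1$ and $|\Pi\cap(V\times V')|\gtrsim1$.

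The quadratic polynomial $Q(a,b)$ is bounded on a fixed proportion of the convex body $V\times V'$. By Remez's inequality, it is $O(1)$ on all of $V\times V'$. Also $\int_{S'}\mathbf 1_V*\mathbf 1_{V'}\gtrsim1$. The convolution is even and log-concave, so $|V\cap V'|\gtrsim1$. It follows that $V\subset C(V\cap V')$, and hence $|Q(a,b)|\lesssim1$ on $V\times V$.

Let $AB_1$ be the John ellipsoid of $V$. The form $Q\circ A$ has bounded coefficients, and its determinant is $\gtrsim1$ in modulus. By the spectral theorem and Sylvester's law, $Q\circ A=Q\circ A_1$ with $A_1$ invertible and $\|A_1\|\lesssim1$. Then $L:=AA_1^{-1}\in O(Q)$ and $V\subset LB_C$. As $|S'\cap V|\gtrsim1$, this proves \eqref{eq_ball}.

\smallskip\noindent\emph{Step 3: Finding a velocity.} Apply \eqref{eq_ball} repeatedly to remove subsets of $E_0$, until the remaining part $f$ of $G(0)$ satisfies $I_0(f)\leq\frac12I_0(G(0))$. Each step removes measure $\gtrsim1$, so there are $O(1)$ steps. One of the removed parts $f$ thus satisfies $I_0(f)\gtrsim1$. Acting by $\mathcal G$, we may assume that it is supported in $B_C$.

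Expand $f=\chi\sum_vc_ve^{iv\cdot z}$ in a Fourier series, with a fixed $\chi\in C_c^\infty$ and $\sum|c_v|^2\lesssim1$. By \eqref{eq_L4}, the norm $[\,\cdot\,]$ of any part of this series is bounded by a multiple of the $\ell^4$-norm of its coefficients. Small coefficients are thus negligible for $I_0$, and only $O(1)$ others remain. Hence $I_0(\chi e^{iv\cdot z})\gtrsim1$ for some $v$. A Galilean transformation makes $v=0$, and then
\[
\int_{-T}^T\!\int|e^{-isQ(D)}\chi|\,|U|\d z\d s\gtrsim1 .
\]
The first factor decays rapidly in $z$. So $U$ has $L^2$-mass $\gtrsim1$ in a ball of radius $O(1)$, and therefore in some unit ball.
\end{proof}

\section{Nonreal extremizers on a torus}\label{app_torus}

The construction below exploits the signs of binomial coefficients, as do the classical counterexamples to the majorant property \cite{HL35}.

\begin{proof}[Proof of Lemma \ref{lem_torus}]
Put $q:=p/2\in(1,2)$. We start from a strict form of an inequality of Weissler \cite{We80}: for $z$ uniformly distributed on the unit circle,
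\begin{equation}\label{eq_two}
\|a+bz\|_p^2<|a|^2+q|b|^2\qquad\text{if }b\neq0 .
\end{equation}
The left side is symmetric in $|a|$ and $|b|$, so it suffices to take $a=1$ and $s:=|b|^2\in(0,1]$. Since $\sum_{l\geq2}|\binom ql|=q-1<q^2/(1+q)$, Parseval's identity and Taylor's formula give
\[
\|1+bz\|_p^p=\sum_{l\geq0}\binom ql^2s^l\leq1+q^2s+\binom q2(q-1)s^2<1+q^2s+\binom q2\frac{q^2s^2}{1+q}\leq(1+qs)^q .
\]
By \eqref{eq_two}, Minkowski's inequality and induction, independent $z_1,\dots,z_5$ satisfy
\begin{equation}\label{eq_five}
\Big\|c_0+\sum_{i=1}^5c_iz_i\Big\|_p^2<|c_0|^2+q\sum_{i=1}^5|c_i|^2\qquad\text{unless }c_1=\dots=c_5=0 .
\end{equation}

Now let $z_1,z_2,z_3$ be the basic characters of $\T^3$. For an integer $M\geq3$, set
\[
z_4:=z_1^Mz_2^{M-1},\qquad z_5:=z_1^{-M}z_3^{1-M}.
\]
The relations among these five characters form the lattice generated by
\[
r_1=(M,M-1,0,-1,0),\qquad r_2=(M,0,M-1,0,1).
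\]
The vector $l_1r_1+l_2r_2$ has $\ell^1$-norm $M(|l_1|+|l_2|+|l_1+l_2|)$. The shortest relations are thus $\pm r_1,\pm r_2,\pm r_3$ with $r_3:=r_2-r_1$, all of length $2M$.

Take $c_0=1$ and small $c_i=\sqrt{s_i}\,e^{\mathrm i\phi_i}$, and put $W=\sum_{i\geq1}c_iz_i$. Expanding $(1+W)^q(1+\overline W)^q$ gives, uniformly in $M$,
\begin{equation}\label{eq_exp1}
\|1+W\|_p^2=1+q\sum s_i-\mathcal B(s)+O(|s|^3),
\end{equation}
where
\[
\mathcal B(s):=\frac{q(q-1)}2\Big(\sum s_i\Big)^2+\frac{q(q-1)^2}4\sum s_i^2
\]
is positive definite. Hence \eqref{eq_five} holds for our characters in a neighbourhood of $(1,0,\dots,0)$ which does not depend on $M$. As $M\to\infty$, the characters equidistribute in $\T^5$. By compactness, we can fix $M$ such that \eqref{eq_five} holds for all coefficients.

For this $M$, the same expansion gives
\begin{equation}\label{eq_exp2}
\|1+W\|_p^p=A_0(s)+\sum_{l=1}^3A_l(s)\cos(r_l\cdot\phi)+O(|s|^{M+1}).
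\end{equation}
Here $A_0$ does not depend on $\phi$, and $A_1,A_2,A_3$ are positive multiples of
\[
\binom q{2M-1}\binom q1Y_1Y_2,\qquad\binom q{2M}Y_1Y_3,\qquad\binom q{M+1}\binom q{M-1}Y_2Y_3,
\]
respectively, where $Y_1^2=s_1^M$, $Y_2^2=s_2^{M-1}s_4$ and $Y_3^2=s_3^{M-1}s_5$, with $Y_l\geq0$. The sign of $\binom ql$ is $(-1)^l$ for $l\geq2$. We can therefore choose $s^*\in(0,\infty)^5$ with $-A_1(s^*)=A_2(s^*)=A_3(s^*)>0$.

For small $\delta>0$, consider the quotient
\[
\mathcal R_\delta(c):=\frac{\|c_0+\sum_{i\geq1}c_iz_i\|_p^2}{|c_0|^2+\sum_{i\geq1}\big(q-\delta\,\partial_i\mathcal B(s^*)\big)|c_i|^2}.
\]
After a positive rescaling of the coefficients, this is $\|\mathcal Sc\|_p^2/|c|^2$ for an operator of the required form. By \eqref{eq_five}, its maximizers converge projectively to $(1,0,\dots,0)$ as $\delta\to0$. This gives the first assertion. Normalizing $c_0=1$, we get from \eqref{eq_exp1} that
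\[
\mathcal R_\delta(c)=1+\frac{\delta^2\mathcal B(s^*)-\mathcal B(s-\delta s^*)+O(|s|^3)}{1+O(|s|)} .
\]
Every maximizer therefore satisfies $s=\delta s^*+o(\delta)$. For such $s$, the part of \eqref{eq_exp2} which depends on $\phi$ equals
\[
\delta^MA_2(s^*)\big(-\cos t_1+\cos t_2+\cos(t_2-t_1)+o(1)\big),\qquad t_l:=r_l\cdot\phi .
\]
Real coefficients give $t_1,t_2\in\pi\Z$, where the trigonometric sum is at most $1$. Adjusting $\phi_4$ and $\phi_5$, we can reach $(t_1,t_2)=(\frac{2\pi}3,\frac\pi3)$, where it equals $\frac32$, without changing the denominator. For small $\delta$, no maximizer is a multiple of a real vector.
\end{proof}

\end{document}
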